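\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\pagestyle{plain}
\title{Simple transitive 2-representations of bimodules over representation-infinite algebras via the two-sided order}
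\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitary 2-representations of the 2-category of all finite-dimensional bimodules over a finite-dimensional algebra $A$. We show that the two-sided order detects representation type: $A$ is representation-infinite if and only if the regular bimodule of the Kronecker algebra is a summand of a bimodule factoring through $A$, and $A$ is wild if and only if this holds for the regular bimodule of every algebra. It follows that all wild algebras have the same 2-representations and the same two-sided cells. We prove that there is no non-zero finitary 2-representation when $A$ is wild, or when $A$ is the Kronecker algebra. In contrast, we construct one of rank one for a tame representation-infinite algebra.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to solve, for every wild algebra $A$, the classification problem for simple transitive $2$-representations of the $2$-category of all finite-dimensional $A$-$A$-bimodules. Jonsson and Stroi\'nski \cite{JS} asked whether such a classification is possible for suitable $A$. They obtained one, for finitary apex, when $A$ is a radical square zero Nakayama algebra. We prove that for wild $A$ no simple transitive $2$-representation exists, and that for tame $A$ both existence and non-existence occur.

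Finitary $2$-representations were introduced in \cite{MM1}, and their simple objects, the simple transitive $2$-representations, in \cite{MM2}. For the $2$-category generated by the projective bimodules over an algebra, these are exactly the cell $2$-representations, by \cite{MM2} in the self-injective case and by \cite{MMZ} in general. Much less is known once all bimodules are admitted. The resulting $2$-category is finitary only for the algebras listed in \cite{MZ}. Beyond that list, the dual numbers were treated in \cite{Jo1} and their Nakayama analogues in \cite{JS}. These papers start from a list of the indecomposable bimodules and a multiplication table. Neither is available when $A\otimes_\Bbbk A^{\mathrm{op}}$ is wild, which is the case already for $\Bbbk[x]/(x^3)$ and for the Kronecker algebra.

We do not classify any bimodules. Instead we let the algebra vary. Following Jonsson \cite{Jo2}, write $B\geq_J A$ if the regular $B$-$B$-bimodule is a direct summand of $Y\otimes_A X$, for some bimodules $X$ and $Y$. A finitary $2$-representation for $A$ extends to a finitary $2$-representation for every such $B$. It therefore matters which algebras lie above $A$ in this order.

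Our main result, Theorem~\ref{main}, shows that this is governed by representation type. The algebra $A$ is representation-infinite precisely when the Kronecker algebra lies above it, and it is wild precisely when every algebra does. Thus all wild algebras are $J$-equivalent. The bimodules over any one of them have the same $2$-representations and the same poset of two-sided cells as the bicategory of all bimodules over all algebras. This bicategory has no non-zero finitary $2$-representation. The Kronecker algebra has none either, for a different reason: the homogeneous coordinate ring of $\PP^1$ would have to act faithfully on spaces of bounded dimension. On the other hand, gluing two Kronecker algebras gives a tame algebra with a $2$-representation of rank one, which we build from an infinite-dimensional module.

Peacock \cite{Pe} proved that separable equivalence preserves representation type, and results of \cite{Pe} were extended to $J$-equivalence in \cite{Jo2}. The substance of Theorem~\ref{main}$(i)$--$(ii)$ lies in the opposite direction, where representation type alone produces a relation between algebras. The closest earlier work concerns embeddings of module categories. Bongartz \cite{Bo2} embeds a large subcategory of Kronecker modules into the modules over any representation-infinite algebra; the order $\geq_J$ asks for a right exact retraction instead, and we do not use his theorem. It has been conjectured that wild algebras are controlled wild, see \cite{Ha,GP}, and according to \cite{Ri} a proof was announced by Drozd. By Lemma~\ref{rafael}, that conjecture would give the relations $B\geq_JA$ in Theorem~\ref{main}$(i)$. We do not assume it. The weaker splitting that we need is proved directly, by counting parameters.

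As in \cite{JS}, we work with bicategories and birepresentations, which does not change the classification problem.

Section~\ref{s2} fixes the setting, and Section~\ref{s3} extends birepresentations along the two-sided order. The main theorem is stated in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} locate the wild algebras and the Kronecker algebra in the two-sided order. In Section~\ref{s7} we prove the non-existence statements and construct the birepresentation of rank one.

\section{Preliminaries on bicategories and birepresentations}\label{s2}

\subsection{Bicategorical setup}
The field $\Bbbk$ is algebraically closed, of arbitrary characteristic. Algebras, modules and bimodules are finite-dimensional over $\Bbbk$ unless we say otherwise.

Let $\cB$ be the bicategory whose objects are algebras and in which $\cB(A,B)$ is the category of $B$-$A$-bimodules. Composition is the tensor product, and we write it as juxtaposition. The regular bimodule of $A$ is denoted by $\one_A$, and $F\mid G$ means that $F$ is isomorphic to a direct summand of $G$. Let $\cB_A$ be the full sub-bicategory with the single object $A$. For the algebra $\Lambda_n$ of \cite{JS}, this is the bicategory called $\mathscr{D}_n$ there.

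A \emph{birepresentation} of a full sub-bicategory of $\cB$ is a $\Bbbk$-linear pseudofunctor $\bM$ to the $2$-category of $\Bbbk$-linear, additive, idempotent split categories. We write $Fm$ for $\bM F(m)$. We call $\bM$ \emph{finitary} if each of its categories is hom-finite and has finitely many isomorphism classes of indecomposable objects. The number of these classes is the \emph{rank} of the category. A non-zero finitary birepresentation is \emph{simple transitive} if it has no proper non-zero stable ideal. Factoring out a maximal stable ideal shows that $\cB_A$ has a simple transitive birepresentation as soon as it has a non-zero finitary one.

\subsection{Cells}
For bimodules $F,G$ we write $G\geq_JF$ if $G\mid HFH'$ for some bimodules $H,H'$. On indecomposable bimodules this is the two-sided preorder, whose equivalence classes are the \emph{two-sided cells}. For algebras we write $B\geq_JA$ if $\one_B\geq_J\one_A$, that is, if
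\begin{equation}\label{retract}
\one_B\mid YX\qquad\text{for some }X\in\cB(B,A),\ Y\in\cB(A,B).
\end{equation}
We write $A\sim_JB$ if also $A\geq_JB$. This preorder is Morita invariant. The class of algebras $B\geq_JA$ is closed under quotients and finite products.

The following criterion is a case of Rafael's theorem on separable functors \cite{Ra}.

\begin{lemma}\label{rafael}
Let $N$ be an $A$-$B$-bimodule which is projective as a right $B$-module, and let $N^\vee=\Hom_B(N,B)$. If the map
\[
\Hom_B(U,U')\longrightarrow\Hom_A(NU,NU')
\]
has a linear retraction, natural in the $B$-modules $U$ and $U'$, then $\one_B\mid N^\vee N$. If the map is always bijective, then $N^\vee N\cong\one_B$.
\end{lemma}

\begin{proof}
The functor $N^\vee\otimes_A-$ is left adjoint to $N\otimes_B-$. Under the adjunction, our map is precomposition with the counit $N^\vee NU\to U$. By the Yoneda lemma, a natural retraction gives a natural section of the counit, and bijectivity means that the counit is invertible. Now take $U=B$.
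\end{proof}

Let $K_r$ be the path algebra of the quiver with two vertices and $r$ parallel arrows. Thus $K_2$ is the Kronecker algebra. The next lemma uses a classical embedding, see \cite{Br}.

\begin{lemma}\label{brenner}
For every algebra $B$ there are $X\in\cB(B,K_3)$ and $Y\in\cB(K_3,B)$ with $YX\cong\one_B$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_s$ generate $B$. Send a $B$-module $U$ to the $K_3$-module with $U^{s+1}$ at both vertices and the following three maps: the identity, a diagonal matrix of distinct scalars, and the matrix with identities on the subdiagonal and $b_1,\dots,b_s$ on the superdiagonal. A morphism between two such modules is the same at both vertices, is diagonal, has equal diagonal entries, and these commute with the $b_i$. So the functor is fully faithful. It is given by a bimodule which is free over $B$, and Lemma~\ref{rafael} applies.
\end{proof}

\subsection{Action matrices}
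Given a finitary birepresentation and a bimodule $F$, the \emph{action matrix} $[F]$ is the matrix of $F$ on split Grothendieck groups, in the bases of indecomposable objects. It has non-negative integer entries, and $[FG]=[F][G]$.

\section{Extension of birepresentations}\label{s3}

Fix an algebra $A$, and let $\cB_{\geq A}$ be the full sub-bicategory of $\cB$ on the algebras $B\geq_JA$. The results of this section reflect the general principle that retracts such as \eqref{retract}, called condensations in \cite{GJ}, are preserved by all pseudofunctors. We need them together with a finiteness statement, so we give the proofs.

For each $B\geq_JA$ choose $X,Y$ as in \eqref{retract}, with morphisms $\iota\colon\one_B\to YX$ and $\pi\colon YX\to\one_B$ such that $\pi\iota=\id$. If $\bN$ is a birepresentation of $\cB_{\geq A}$ and $f\colon n\to n'$ is a morphism of $\bN(B)$, then
\begin{equation}\label{recover}
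f=\pi_{n'}\circ YXf\circ\iota_n .
\end{equation}
In particular $X\colon\bN(B)\to\bN(A)$ is faithful, and $n\mid Y(Xn)$.

\begin{lemma}\label{equiv}
Let $\Theta\colon\bN\to\bN'$ be a strong transformation of birepresentations of $\cB_{\geq A}$. If $\Theta_A$ is an equivalence, then so is every $\Theta_B$.
\end{lemma}

\begin{proof}
The functor $X\Theta_B\cong\Theta_AX$ is faithful, so $\Theta_B$ is faithful. Let $f\colon\Theta_Bn\to\Theta_Bn'$. Under $X\Theta_B\cong\Theta_AX$, the morphism $Xf$ corresponds to $\Theta_A(g)$ for some $g\colon Xn\to Xn'$. By \eqref{recover} we get $f=\Theta_B(\pi_{n'}\circ Yg\circ\iota_n)$, so $\Theta_B$ is full. Every object of $\bN'(B)$ is a summand of an object $Y\Theta_A(m)\cong\Theta_B(Ym)$. As $\Theta_B$ is fully faithful and idempotents split in $\bN(B)$, it is essentially surjective.
\end{proof}

\begin{proposition}\label{extension}
Restriction is a biequivalence from the birepresentations of $\cB_{\geq A}$ to those of $\cB_A$. A birepresentation of $\cB_{\geq A}$ is finitary, or simple transitive, if and only if its restriction is.
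\end{proposition}

\begin{proof}
Let $\bM$ be a birepresentation of $\cB_A$. The category $\cB(B,A)$ of $A$-$B$-bimodules is a birepresentation of $\cB_A$ under left multiplication. Let $\widehat{\bM}(B)$ be the category of strong transformations $\Phi\colon\cB(B,A)\to\bM$ and their modifications. It is additive and idempotent split. A bimodule $G$ acts by $(G\Phi)(X')=\Phi(X'G)$, and this makes $\widehat{\bM}$ a birepresentation of $\cB_{\geq A}$.

By the Yoneda lemma, evaluation at $\one_A$ is an equivalence from the restriction of $\widehat{\bM}$ to $\bM$. Conversely, let $\bN$ be a birepresentation of $\cB_{\geq A}$ with restriction $\bM$. Then $n\mapsto(X'\mapsto X'n)$ is a strong transformation $\bN\to\widehat{\bM}$. It is an equivalence at $A$, hence everywhere by Lemma~\ref{equiv}. Both equivalences are pseudonatural, which proves the first claim.

Suppose that $\bN(A)$ is finitary. As $X$ is faithful, $\bN(B)$ is hom-finite, hence Krull--Schmidt. Its indecomposable objects are summands of the finitely many objects $Ym$ with $m\in\bN(A)$ indecomposable. So $\bN$ is finitary.

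Finally, by \eqref{recover}, a stable ideal of $\bN$ is determined by its part in $\bN(A)$. Every $\cB_A$-stable ideal $\mathcal{I}$ of $\bN(A)$ occurs as such a part: take all morphisms $f$ such that $X'f\in\mathcal{I}$ for every bimodule $X'$ with target $A$.
\end{proof}

\section{The bicategory of finite-dimensional bimodules and the main result}\label{s4}

\subsection{Representation type}
An algebra $A$ is \emph{wild} if there is an $A$-$\Bbbk\langle x,y\rangle$-bimodule, free of finite rank on the right, whose tensor functor preserves indecomposability and reflects isomorphism classes of finite-dimensional modules. We call $A$ \emph{tame} if it is representation-infinite and not wild. Two classical theorems will be used.
\begin{itemize}
\item Drozd's theorem \cite{Dr,CB}. If $A$ is not wild, then for each $n$ there are finitely many $A$-$\Bbbk[t]$-bimodules $N_i$, free of finite rank over $\Bbbk[t]$, such that all but finitely many indecomposable modules of dimension $n$ are isomorphic to some $N_i/N_i(t-\lambda)$.
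\item The second Brauer--Thrall theorem \cite{Ba,Bo1}. If $A$ is representation-infinite, then for some $n$ there are infinitely many isomorphism classes of modules of dimension $n$.
\end{itemize}

\subsection{The main result}

\begin{theorem}\label{main}
Let $A$ be a finite-dimensional algebra over $\Bbbk$.
\begin{enumerate}[(i)]
\item The algebra $A$ is wild if and only if $B\geq_JA$ for every algebra $B$. In this case the inclusion of $\cB_A$ in $\cB$ induces a biequivalence on birepresentations and an isomorphism of the posets of two-sided cells.
\item The algebra $A$ is representation-infinite if and only if $K_2\geq_JA$.
\item If $A$ is wild, or if $A\sim_JK_2$, then $\cB_A$ has no non-zero finitary birepresentation.
\item If $A$ is representation-infinite, then every finitary birepresentation of $\cB_A$ annihilates all bimodules $F\geq_J\one_{K_2}$. In particular, it annihilates the $\Bbbk$-split bimodules.
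\item There is a tame algebra $A$ for which $\cB_A$ has a simple transitive birepresentation of rank one.
\end{enumerate}
\end{theorem}

\begin{rmk}
\begin{enumerate}
\item If $A$ is representation-finite, then its module category is a finitary birepresentation of $\cB_A$. So non-zero finitary birepresentations exist always in finite type, sometimes in tame type, and never in wild type.
\item By $(i)$, the cell poset of $\cB_B$ embeds in that of $\cB_A$, for every $B$ and every wild $A$.
\item The algebras $K_3$ and $\Bbbk[x,y,z]/(x,y,z)^2$ are wild, hence $J$-equivalent. So $J$-equivalence preserves neither global dimension nor its finiteness. It is thus strictly coarser than separable equivalence, which preserves global dimension \cite{Ka}.
\item We do not determine exactly which tame algebras admit a non-zero finitary birepresentation, and we do not classify the simple transitive birepresentations in the cases where they exist.
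\end{enumerate}
\end{rmk}

Here is a class of algebras for which the theorem settles the existence question completely.

\begin{corollary}
Assume that $\Bbbk$ has characteristic zero and that $A\neq0$ is hereditary with radical square zero. Then $\cB_A$ has a simple transitive birepresentation if and only if $A$ is representation-finite.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}$(ii)$--$(iii)$, it suffices to show that $A\geq_JK_2$ when $A$ is tame. Such an $A$ is Morita equivalent to a product of path algebras of Dynkin and Euclidean quivers in which every vertex is a sink or a source. Each Dynkin quiver of this kind is a full subquiver of a Euclidean one of this kind. So we may assume that the quiver is Euclidean.

A finite subgroup $G$ of $\mathrm{SL}_2(\Bbbk)$ acts on the span of the arrows of $K_2$. Modules over the skew group algebra $K_2\rtimes G$ are pairs of $G$-modules with an equivariant map $\Bbbk^2\otimes U_1\to U_2$. Hence $K_2\rtimes G$ is Morita equivalent to the path algebra of the separated McKay quiver of $G$. By the McKay correspondence, our quiver is a connected component of this quiver for some $G$. Averaging over $G$ gives the retraction required in Lemma~\ref{rafael}, so $K_2\rtimes G\geq_JK_2$.
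\end{proof}

The rest of the paper proves Theorem~\ref{main}. The easy implications in $(i)$ and $(ii)$ are treated in the next subsection. The proof of $(i)$ is completed in Section~\ref{s5} and that of $(ii)$ in Section~\ref{s6}. Claims $(iii)$--$(v)$ are proved in Section~\ref{s7}.

\subsection{The sufficient conditions in Theorem~\ref{main}$(i)$ and $(ii)$}\label{easy}
These are standard arguments, compare \cite{Pe,Jo2}. If \eqref{retract} holds, then every indecomposable $B$-module $U$ is a summand of $YV$, for some indecomposable summand $V$ of $XU$. So if $K_2\geq_JA$, then $A$ is representation-infinite.

Now let $B=K_3\geq_JA$, and suppose that $A$ is not wild. The indecomposable $K_3$-modules of dimension vector $(1,1)$ form a family $U_\rho$, $\rho\in\PP^2$, of pairwise non-isomorphic modules. The corresponding $V$ have bounded dimension. By Drozd's theorem, all but finitely many of them belong to finitely many families $N_i/N_i(t-\lambda)$. The module $YN_i$ is finitely generated over $\Bbbk[t]$, hence locally free away from finitely many points. Therefore
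\[
\{(\lambda,\rho)\;:\;U_\rho\text{ is a summand of }YN_i/YN_i(t-\lambda)\}
\]
is a constructible set. It has finite fibres over the $\lambda$-line, so its dimension is at most one. Finitely many such sets cannot cover a cofinite subset of $\PP^2$. Hence $A$ is wild.

\section{The two-sided class of a wild algebra}\label{s5}

\subsection{The number of parameters}
Let $\rep_n$ be the reduced variety of algebra homomorphisms $x\colon A\to M_n(\Bbbk)$, and let $V_x$ be the module defined by $x$. Denote by $\rep_{n,e}$ the locally closed subset on which $\dim\End_A(V_x)=e$. Its $\GL_n$-orbits have dimension $n^2-e$. The \emph{number of parameters} of a $\GL_n$-stable constructible subset $S$ of $\rep_n$ is
\[
\mu(S)=\max_e\big(\dim(S\cap\rep_{n,e})-n^2+e\big),
\]
where $\dim\varnothing=-\infty$. Put $\mu(n)=\mu(\rep_n)$. The value of $\mu$ on a finite union is the maximum of its values on the pieces. The next two lemmas are standard, compare \cite{dlP}.

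\begin{lemma}\label{count}
Let $\phi\colon Y\to\rep_n$ be a morphism of varieties, and put $S=\GL_n\phi(Y)$. For $y\in Y$, let $[y]$ be the set of $y'\in Y$ with $V_{\phi(y')}\cong V_{\phi(y)}$.
\begin{enumerate}[(a)]
\item If $\dim[y]\geq f$ for all $y$, then $\mu(S)\leq\dim Y-f$.
\item If $\dim[y]\leq f$ for all $y$, then $\mu(S)\geq\dim Y-f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\GL_n\times\phi^{-1}(\rep_{n,e})\to S\cap\rep_{n,e}$ is surjective. Its fibre over $\phi(y)$ projects onto $[y]$, and the fibres of this projection are cosets of automorphism groups of dimension $e$. So that fibre has dimension $\dim[y]+e$, and both claims follow from the theorem on dimensions of fibres.
\end{proof}

\begin{lemma}\label{quadratic}
If $A$ is wild, then there is $l\geq1$ such that $\mu(ln)\geq n^2$ for all $n$.
\end{lemma}

\begin{proof}
A bimodule of rank $l$ as in the definition of wildness gives a morphism $M_n(\Bbbk)^2\to\rep_{ln}$. The sets $[y]$ are conjugacy classes of pairs of matrices, so they have dimension at most $n^2$. Apply Lemma~\ref{count}(b).
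\end{proof}

\subsection{Deformations which fix a submodule}
Let $V=V_x$. A \emph{cocycle} is a linear map $\xi\colon A\to\End_\Bbbk(V)$ with $\xi(aa')=x(a)\xi(a')+\xi(a)x(a')$. For $g\in\End_\Bbbk(V)$, the \emph{coboundary} $dg$ is the cocycle $a\mapsto x(a)g-gx(a)$.

The idea is to look at the first dimension in which $\mu$ exceeds a linear bound. There a module must have many more parameters than the submodule into which its nilpotent endomorphisms map.

\begin{proposition}\label{jump}
Let $r\geq1$, and assume that $\mu(n)>(r-1)n$ for some $n$. Then there are a module $V$, a proper submodule $Z$, and cocycles $\xi_1,\dots,\xi_r$, linearly independent modulo coboundaries, with the following properties.
\begin{enumerate}[(a)]
\item $\End_A(V)=\Bbbk\,\id\oplus\Hom_A(V,Z)$.
\item $\xi_i(a)Z=0$ for all $i$ and all $a\in A$.
\item For each $h\in\Hom_A(V,Z)$ and each $i$, there is a linear map $h_i\colon V\to Z$ with $dh_i=h\xi_i$.
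\end{enumerate}
\end{proposition}

\begin{proof}
Take $n$ minimal with $\mu(n)>(r-1)n$. Then $n\geq1$.

Let $n=n'+n''$ with $n',n''\geq1$. Apply Lemma~\ref{count}(a) to the direct sum map on $\rep_{n',e'}\times\rep_{n'',e''}$. Each set $[y]$ contains a product of two orbits, so the resulting set of modules has at most $\mu(n')+\mu(n'')\leq(r-1)n$ parameters. Hence the decomposable modules have at most $(r-1)n$ parameters.

For integers $m<n$ and $e,e',v$, let $T$ be the locally closed set of those $x\in\rep_n$ for which $\Bbbk^m\subset\Bbbk^n$ is a submodule $Z_x$ of $V_x$ and
\[
\begin{aligned}
\dim\End_A(V_x)&=e,&\dim\Hom_A(V_x,Z_x)&=e-1,\\
\dim\End_A(Z_x)&=e',&\dim\Hom_A(Z_x,V_x)&=v.
\end{aligned}
\]
Every indecomposable module $V$ of dimension $n$ occurs in one of these finitely many sets. Indeed, the radical $J$ of $\End_A(V)$ is nilpotent and has codimension one, so $Z=JV$ is a proper submodule with $\Hom_A(V,Z)=J$. We may therefore fix $T$ such that
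\begin{equation}\label{lower}
\mu(\GL_nT)\geq(r-1)n+1\geq\mu(m)+r .
\end{equation}

Let $T_z$ be the fibre over $z$ of the restriction map $T\to\rep_{m,e'}$, and put
\[
b=v+n(n-m)-e .
\]
Fix $x\in T_z$. The linear maps $g\colon\Bbbk^n\to V_x$ whose restriction to $\Bbbk^m$ lies in $\Hom_A(Z_x,V_x)$ form a vector space $W$ of dimension $b+e$. The points of $T_z$ defining a module isomorphic to $V_x$ are exactly the points $g^{-1}xg$ with $g\in W$ invertible. They form a set of dimension $b$. Letting $z$ move in its $\GL_m$-orbit, we see that the points of $T$ defining a module isomorphic to $V_x$ form a set of dimension at least $b+m^2-e'$. Moreover
\[
\dim T\leq\dim\rep_{m,e'}+\max_z\dim T_z\leq\mu(m)+m^2-e'+\max_z\dim T_z .
\]
Lemma~\ref{count}(a) now gives $\mu(\GL_nT)\leq\mu(m)+\max_z\dim T_z-b$. By \eqref{lower}, there is $z$ with $\dim T_z\geq b+r$.

Give $T_z$ its reduced structure, and choose $x\in T_z$ at which the tangent space has dimension at least $b+r$. Put $V=V_x$ and $Z=Z_x$. Then (a) holds by the definition of $T$. Tangent vectors to $T_z$ at $x$ are cocycles satisfying (b). A coboundary $dg$ satisfies (b) if and only if $g\in W$, so the coboundaries satisfying (b) form a space of dimension $b$. Hence there are tangent vectors $\xi_1,\dots,\xi_r$ which are linearly independent modulo coboundaries.

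For $x'\in T_z$, the space $\Hom_A(V_{x'},Z)$ is the kernel of a matrix of regular functions, of constant rank on the reduced variety $T_z$. These kernels form a vector bundle. So every $h\in\Hom_A(V,Z)$ extends to a local section $h(x')$, satisfying $z\,h(x')=h(x')\,x'$. Differentiating this identity along $\xi_i$ gives (c).
\end{proof}

Let $D_r=\Bbbk[t_1,\dots,t_r]/(t_1,\dots,t_r)^2$.

\begin{proposition}\label{local}
If $\mu(n)>(r-1)n$ for some $n$, then $D_r\geq_JA$.
\end{proposition}

\begin{proof}
Take the data of Proposition~\ref{jump}, with $V=V_x$, and write $\mathsf{E}=\End_\Bbbk(V)$. The algebra homomorphism
\[
x(t)=x+\textstyle\sum_i\xi_it_i\colon A\longrightarrow\mathsf{E}\otimes D_r
\]
makes $N=V\otimes D_r$ an $A$-$D_r$-bimodule, free on the right. We construct a retraction as in Lemma~\ref{rafael}.

Consider the local ring $S=D_r\otimes D_r$, with generators $t_i$ and $t_i'$, and the map of free $S$-modules
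\[
\partial\colon\mathsf{E}\otimes S\longrightarrow\Hom_\Bbbk(A,\mathsf{E})\otimes S,\qquad\partial f=x(t')f-fx(t).
\]
For $D_r$-modules $U,U'$, the space $H=\Hom_\Bbbk(U,U')$ is an $S$-module, with $t_i$ acting through $U$ and $t_i'$ through $U'$. Then $\Hom_A(NU,NU')$ is the kernel of $\partial\otimes_SH$ in $\mathsf{E}\otimes H$.

For $h\in\Hom_A(V,Z)$, put $\tilde h=h+\sum_ih_it_i$. As $\tilde h$ takes values in $Z\otimes S$, property (b) gives $x(t')\tilde h=x\tilde h$. By (c),
\[
\partial\tilde h=\textstyle\sum_i(dh_i-h\xi_i)t_i=0,\qquad\text{whereas}\qquad\partial(\id)=\sum_i\xi_i(t_i'-t_i).
\]
Choose a basis $h^{(j)}$ of $\Hom_A(V,Z)$, and a basis $c_k$ of a complement to $\End_A(V)$ in $\mathsf{E}$. By (a) and Nakayama's lemma, the elements $\id$, $\tilde h^{(j)}$ and $c_k$ form a basis of $\mathsf{E}\otimes S$. So each $f\in\mathsf{E}\otimes H$ has a unique expression
\[
f=\id\cdot g+\textstyle\sum_j\tilde h^{(j)}g_j+\sum_kc_kg_k',\qquad g,g_j,g_k'\in H,
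\]
and then
\[
\partial f=\textstyle\sum_i\xi_i\,(t_i'-t_i)g+\sum_k(\partial c_k)\,g_k'.
\]
Modulo the maximal ideal of $S$, the elements $\xi_i$ and $\partial c_k$ become the linearly independent cocycles $\xi_i$ and $dc_k$. They are therefore part of a basis of the target of $\partial$. Consequently $\partial f=0$ implies $(t_i'-t_i)g=0$ for all $i$, which says that $g$ is $D_r$-linear.

Thus $f\mapsto g$ is a retraction $\Hom_A(NU,NU')\to\Hom_{D_r}(U,U')$. It is natural in $U$ and $U'$, since it is induced by a fixed $S$-linear form on $\mathsf{E}\otimes S$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}$(i)$}
Let $A$ be wild. By Lemma~\ref{quadratic} and Proposition~\ref{local}, we have $D_r\geq_JA$ for every $r$.

Let $B$ be generated by $b_1,\dots,b_r$, where $b_1=1$. For a $B$-module $U$, make $U\oplus U$ a $D_r$-module by $t_i(u,u')=(0,b_iu)$. This functor is given by a bimodule which is free over $B$. A $D_r$-linear map between two such modules has the form
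$\left(\begin{smallmatrix}g&0\\ *&g\end{smallmatrix}\right)$
with $g$ a morphism of $B$-modules. Sending it to $g$ is a natural retraction, so $B\geq_JD_r\geq_JA$ by Lemma~\ref{rafael}. The converse was proved in Subsection~\ref{easy}.

Thus $\cB_{\geq A}=\cB$, and the claim about birepresentations is Proposition~\ref{extension}. As $\cB_A$ is full in $\cB$, its two-sided order is the restriction of that of $\cB$. It remains to see that every cell of $\cB$ meets $\cB_A$. Let $F$ be an indecomposable $B$-$C$-bimodule, and choose $\one_B\mid Y_BX_B$ and $\one_C\mid Y_CX_C$ as in \eqref{retract}. Then $F\mid Y_B(X_BFY_C)X_C$. By the Krull--Schmidt theorem, $F\mid Y_BF'X_C$ for an indecomposable summand $F'$ of the $A$-$A$-bimodule $X_BFY_C$. So $F$ and $F'$ lie in the same cell. \qed

\section{The two-sided class of the Kronecker algebra}\label{s6}

\subsection{Bimodules from the projective line}
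Let $\mathcal{T}=\cO\oplus\cO(1)$ on $\PP^1$, and identify $K=K_2$ with $\End(\mathcal{T})^{\mathrm{op}}$. Consider the monoidal category of exact $\Bbbk$-linear endofunctors of the category of vector bundles on $\PP^1$ which preserve globally generated bundles.

\begin{lemma}\label{tilting}
The assignment $\Phi\mapsto\Hom(\mathcal{T},\Phi\mathcal{T})$ is a $\Bbbk$-linear monoidal functor from this category to the category of $K$-$K$-bimodules.
\end{lemma}

\begin{proof}
We must show that the composition map
\[
\Hom(\mathcal{T},\Phi\mathcal{T})\otimes_K\Hom(\mathcal{T},\mathcal{F})\longrightarrow\Hom(\mathcal{T},\Phi\mathcal{F})
\]
is bijective for globally generated $\mathcal{F}$. This is clear for $\mathcal{F}\in\add\mathcal{T}$. In general $\mathcal{F}$ is a sum of line bundles $\cO(k)$ with $k\geq0$, and for $k\geq1$ there is an exact sequence $0\to\cO^{k-1}\to\cO(1)^k\to\cO(k)\to0$. Both sides are right exact on this sequence, because $\Ext^1(\mathcal{T},-)$ vanishes on globally generated bundles.
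\end{proof}

Let $p\colon\PP^1\to\PP^1$ be the map $z\mapsto z^2$. We use the three functors
\[
L=\cO(1)\otimes-,\qquad X=p^*,\qquad F=p_*(\cO(1)\otimes-),
\]
and denote the corresponding bimodules by the same letters. A morphism $h\colon\cO(j)\to\cO(j')$ with $j,j'\geq0$ induces a bimodule morphism $h\colon L^j\to L^{j'}$. The next lemma is an analogue of Frobenius splitting along a divisor, see \cite{MR}.

\begin{lemma}\label{split}
We have $FX\cong\one_K\oplus\one_K$ and $FLX\cong\one_K\oplus L$. If $h\colon\cO(j)\to\cO(j')$ is non-zero and $0\leq j\leq j'<2^r$, then the identity of $\one_K$ factors through $F^rhX^r$.
\end{lemma}

\begin{proof}
Put $n=2^r$. By the projection formula, $F^rL^jX^r$ is tensoring with $(p^r)_*\cO(n-1+j)$, naturally in $\cO(j)$. Computing the cohomology of its twists shows that
\[
(p^r)_*\cO(n-1+j)\cong\cO^{n-j}\oplus\cO(1)^j\qquad\text{for }0\leq j\leq n .
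\]
The case $r=1$ gives the two isomorphisms. The morphism $h$ induces an injection of bundles of rank $n$,
\[
\cO^{n-j}\oplus\cO(1)^j\longrightarrow\cO^{n-j'}\oplus\cO(1)^{j'}.
\]
As $j'<n$, its composite with the projection to $\cO^{n-j'}$ is non-zero. This composite vanishes on $\cO(1)^j$. So one of the components $\cO\to\cO$ is an isomorphism.
\end{proof}

Thus, to prove $K\geq_JA$, it is enough to construct a splitting at the generic point of $\PP^1$.

\subsection{A generic splitting}
Let $C$ be a smooth projective curve and $\mathcal{N}$ a vector bundle on $C$ with an $\cO_C$-linear left action of $A$. The dual bundle $\mathcal{N}^\vee$ has a right action. Define a coherent sheaf $\mathcal{Q}$ on $C\times C$ by the presentation
\begin{equation}\label{presentation}
\mathcal{N}^\vee\boxtimes(A\otimes_\Bbbk\mathcal{N})\longrightarrow\mathcal{N}^\vee\boxtimes\mathcal{N}\longrightarrow\mathcal{Q}\longrightarrow0,
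\end{equation}
where the first map is the difference of the two actions. Let $\Delta$ be the diagonal embedding of $C$. Evaluation gives a morphism $\varepsilon\colon\mathcal{Q}\to\Delta_*\cO_C$.

\begin{proposition}\label{generic}
If $A$ is representation-infinite, then there are $C$ and $\mathcal{N}$ as above, a line bundle $\mathcal{L}$ on $C$, and a morphism $\Delta_*\mathcal{L}\to\mathcal{Q}$ whose composite with $\varepsilon$ is non-zero.
\end{proposition}

\begin{proof}
By the second Brauer--Thrall theorem, some $\rep_{n,e}$ has infinitely many orbits. It then has an irreducible component of dimension greater than $n^2-e$. At a smooth point of that component, the coboundaries form a space of dimension $n^2-e$. So there is a smooth curve in $\rep_{n,e}$ through this point whose tangent vector is not a coboundary. Let $C$ be its smooth projective model, and let $t$ be a local parameter at the point.

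The curve defines a homomorphism $x\colon A\to M_n(\Bbbk(C))$. Its derivative $\dot x$ with respect to $t$ is not a coboundary over $\Bbbk(C)$. Indeed, the matrix of the coboundary map has rank $n^2-e$ all along the curve. Adjoining the column $\dot x$ raises the rank at the chosen point, hence also at the generic point. Put $\mathcal{N}=x(A)\cO_C^{\,n}\subset\Bbbk(C)^n$. This is an $A$-stable vector bundle of rank $n$.

The local ring $\mathfrak{o}$ of $C\times C$ at the generic point $\eta$ of the diagonal is a discrete valuation ring. Indicating the two pullbacks by subscripts, it has the uniformizer $u=t_2-t_1$, and $x_2\equiv x_1+u\dot x$ modulo $u^2$. For an $\mathfrak{o}$-module $H$, we have
\[
\Hom_{\mathfrak{o}}(\mathcal{Q}_\eta,H)=\{f\in M_n(H)\;:\;x_1f=fx_2\},
\]
and $\varepsilon_\eta$ corresponds to the identity matrix over $\mathfrak{o}/(u)$. A lift $1+ug$ to $\mathfrak{o}/(u^2)$ would give $\dot x=xg-gx$ over $\Bbbk(C)$. So $\varepsilon_\eta$ does not lift.

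Write $\mathcal{Q}_\eta$ as a direct sum of cyclic modules. Every map to $\mathfrak{o}/(u)$ from $\mathfrak{o}$, or from $\mathfrak{o}/(u^k)$ with $k\geq2$, lifts to $\mathfrak{o}/(u^2)$. Hence $\varepsilon_\eta$ is non-zero on a summand isomorphic to $\mathfrak{o}/(u)$. It follows that $\varepsilon$ is non-zero on the subsheaf of $\mathcal{Q}$ annihilated by the ideal of the diagonal. This subsheaf is a coherent sheaf on $C$, so it is a quotient of a direct sum of line bundles. One of them is the required $\mathcal{L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}$(ii)$}
One implication was proved in Subsection~\ref{easy}. Let $A$ be representation-infinite, take the data of Proposition~\ref{generic}, and choose a finite morphism $q\colon C\to\PP^1$. For a coherent sheaf $\mathcal{G}$ on $C\times C$, define a $K$-$K$-bimodule
\[
\Gamma_k(\mathcal{G})=H^0\big(C\times C,\ \mathcal{G}\otimes\big(q^*\mathcal{T}^\vee(k)\boxtimes q^*\mathcal{T}(k)\big)\big).
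\]
The line bundle $q^*\cO(1)\boxtimes q^*\cO(1)$ is ample. By Serre's vanishing theorem, $\Gamma_k$ takes \eqref{presentation} to an exact sequence when $k$ is large. The K\"unneth formula then gives $\Gamma_k(\mathcal{Q})\cong N'\otimes_AN$, where
\[
N'=H^0\big(C,\mathcal{N}^\vee\otimes q^*\mathcal{T}^\vee(k)\big)\in\cB(A,K),\qquad N=H^0\big(C,\mathcal{N}\otimes q^*\mathcal{T}(k)\big)\in\cB(K,A).
\]
On the other hand,
\[
\Gamma_k(\Delta_*\mathcal{L})=\Hom\big(\mathcal{T},(q_*\mathcal{L})(2k)\otimes\mathcal{T}\big),
\]
and similarly for $\cO_C$ in place of $\mathcal{L}$. For large $k$, both $(q_*\mathcal{L})(2k)$ and $(q_*\cO_C)(2k)$ are direct sums of line bundles of non-negative degree. The map between them induced by $\Delta_*\mathcal{L}\to\mathcal{Q}\to\Delta_*\cO_C$ is non-zero, so it has a non-zero component $h\colon\cO(j)\to\cO(j')$. The bimodule morphism $h\colon L^j\to L^{j'}$ factors through $N'N$. By Lemma~\ref{split}, for large $r$ we get
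\[
\one_K\mid(F^rN')(NX^r).
\]
Hence $K\geq_JA$. \qed

\section{Simple transitive birepresentations of $\cB_A$}\label{s7}

\subsection{Wild algebras}

\begin{proposition}\label{nowild}
If $A$ is wild, then every finitary birepresentation of $\cB_A$ is zero.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}$(i)$ and Proposition~\ref{extension}, such a birepresentation extends to a finitary birepresentation $\bN$ of $\cB$. Apply Lemma~\ref{brenner} to the product of $r$ copies of $A$. This gives $X_1,\dots,X_r\in\cB(A,K_3)$ and $Y_1,\dots,Y_r\in\cB(K_3,A)$ such that $Y_iX_i\cong\one_A$ and $Y_iX_j=0$ for $i\neq j$. The block matrix $([X_1]\ \cdots\ [X_r])$ therefore has a left inverse, so
\[
r\cdot\rank\bN(A)\leq\rank\bN(K_3).
\]
Since $r$ is arbitrary, $\bN(A)=0$.
\end{proof}

\subsection{The Kronecker algebra}

\begin{proposition}\label{nokronecker}
Every finitary birepresentation of $\cB_{K_2}$ is zero.
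\end{proposition}

\begin{proof}
Suppose that $\bM$ is a non-zero one, and let $L,X,F$ be as in Section~\ref{s6}. Lemma~\ref{split} gives
\[
[F][X]=2I,\qquad[F][L][X]=I+[L].
\]
A non-negative matrix with a non-negative inverse is monomial, so $[X]$ is monomial. For $\nu=[L]-I$, the two equations give
\begin{equation}\label{halving}
2\,[X]^{-1}\nu\,[X]=\nu .
\end{equation}
Thus the spectrum of $\nu$ is stable under doubling, and $\nu$ is nilpotent. Conjugation by a monomial matrix permutes the diagonal entries, so \eqref{halving} also shows that the diagonal of $\nu$ is zero. Hence $\nu$ is a non-negative nilpotent matrix, and it has a zero column.

Let $m\neq0$ be the direct sum of the indecomposable objects indexing the zero columns of $\nu$. Then $Lm\cong m$. By \eqref{halving}, the matrix $[X]$ preserves the kernel of $\nu$. As $[X]$ is monomial, it follows that $Xm\in\add m$.

Put $k=\dim\End(m)$. The linear map
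\[
H^0(\PP^1,\cO(k))\longrightarrow\Hom(m,L^km),\qquad h\longmapsto h_m,
\]
goes from a space of dimension $k+1$ to one of dimension $k$. So $h_m=0$ for some $h\neq0$. Then $h$ vanishes on $\add m$, and in particular on every $X^rm$. Hence $(F^rhX^r)_m=0$. For $2^r>k$, the identity of $m$ factors through this morphism, by Lemma~\ref{split}. This contradicts $m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(iii)$ and $(iv)$]
Let $A$ be representation-infinite. A finitary birepresentation of $\cB_A$ extends to a finitary birepresentation $\bN$ of $\cB_{\geq A}$. By Theorem~\ref{main}$(ii)$, the algebra $K_2$ is an object of $\cB_{\geq A}$, and $\bN(K_2)=0$ by Proposition~\ref{nokronecker}. So every bimodule $F\geq_J\one_{K_2}$ acts as zero. This includes the $\Bbbk$-split bimodules, since they factor through $\Bbbk$ and $\Bbbk\geq_JK_2$. This proves $(iv)$.

If $A\sim_JK_2$, then $A$ is representation-infinite and $(iv)$ applies to $F=\one_A$. Together with Proposition~\ref{nowild}, this proves $(iii)$.
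\end{proof}

\subsection{A tame algebra with a birepresentation of rank one}
In this subsection modules may be infinite-dimensional. The acting bimodules are still finite-dimensional. Let $A$ be given by the quiver with relations
\[
1\overset{a,\,b}{\rightrightarrows}2\overset{\gamma}{\longrightarrow}3\overset{a',\,b'}{\rightrightarrows}4,\qquad\gamma b=0,\quad b'\gamma=0 .
\]
It is a string algebra with $K_2$ as a quotient, so it is tame, see \cite{BR}. Its pure-injective modules were studied in \cite{BP}. An $A$-module is a triple $(U,U',\gamma)$, consisting of two Kronecker modules and a linear map $\gamma\colon\coker b\to\ker b'$.

Put $R=\Bbbk[[u]]$ and $E=\Bbbk((u))/R$. Index the lines in the span of the arrows of $K_2$ by $\lambda\in\PP^1$. For each $\lambda$, choose a basis $a_\lambda,b_\lambda$ of this span such that $b_\lambda$ lies on the corresponding line, with $(a_0,b_0)=(a,b)$. For an $R$-module $W$, let $W_\lambda$ be the Kronecker module with $W$ at both vertices, on which $a_\lambda$ acts as $1$ and $b_\lambda$ as $u$.

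We use the following facts from \cite{Pr}; for (P1) see also \cite{AHK}. A module is \emph{endofinite} if it has finite length over its endomorphism ring.
\begin{enumerate}[(P1)]
\item Every pure-injective Kronecker module is the pure-injective hull of a direct sum of indecomposable ones. These are the finite-dimensional preprojective and preinjective indecomposables, the regular modules $(R/u^jR)_\lambda$, the adic modules $R_\lambda$, the Pr\"ufer modules $E_\lambda$, and the generic module, which is endofinite.
\item Positive primitive (pp) definable subspaces commute with direct sums and with intersection with a pure submodule. An inclusion between two of them holds in a module if and only if it holds in its pure-injective hull.
\item Any direct sum of copies of an endofinite module is endofinite and pure-injective.
\end{enumerate}

The birepresentation will be generated by the $A$-module
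\[
M=(R_0,E_0,\gamma),\qquad\gamma\colon R/uR\xrightarrow{\ \sim\ }u^{-1}R/R,
\]
where $\gamma$ is multiplication by $u^{-1}$. The ring $R$ acts on $M$ by $A$-module endomorphisms.

Call an $R$-module \emph{minimax} if it has a finite filtration whose factors are subquotients of $R$ or of $E$. This class is closed under subquotients and finite direct sums. Suppose that the filtration has $w$ factors. Each of them is uniserial, and a chain of submodules in it has at most one infinite-dimensional factor. Therefore:
\begin{enumerate}[(M1)]
\item a chain of submodules has at most $w$ infinite-dimensional factors;
\item no subquotient is a direct sum of more than $w$ non-zero modules.
\end{enumerate}

\begin{lemma}\label{kron}
Let $U$ be a Kronecker module with a commuting action of $R$ for which it is minimax. As a Kronecker module, $U$ is a direct sum of indecomposable pure-injective modules. Only finitely many isomorphism classes occur, and the adic and Pr\"ufer modules have finite multiplicity.
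\end{lemma}

\begin{proof}
By Matlis duality, $U\cong\Hom_R(W,E)$ for $W=\Hom_R(U,E)$. The functor $\Hom_{K_2}(-,U)\cong\Hom_R(W\otimes_{K_2}-,E)$ is exact on pure exact sequences, so $U$ is pure-injective. By (P1), it is the pure-injective hull of a direct sum $\bigoplus_VV^{(\kappa_V)}$ of indecomposables. We say that $V$ \emph{occurs} if $\kappa_V\neq0$. It suffices to prove the two finiteness statements for the $\kappa_V$. The direct sum is then pure-injective by (P3), and so it equals $U$.

For a Kronecker module $V=(V_1\rightrightarrows V_2)$, define pp-definable subspaces of $V_2$ by
\[
T_0^\lambda=0,\quad T_{k+1}^\lambda=a_\lambda(b_\lambda^{-1}T_k^\lambda),\qquad I_0^\lambda=V_2,\quad I_{k+1}^\lambda=b_\lambda(a_\lambda^{-1}I_k^\lambda).
\]
The first chain ascends and the second descends. In $U$, both consist of $R$-submodules. For the modules $V$ listed in (P1), the Kronecker normal form gives:
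\begin{itemize}
\item $T_k^\lambda$ has dimension $\min(k,\dim V_2)$ if $V$ is preinjective, regular at $\lambda$, or $E_\lambda$, and $T_k^\lambda=0$ otherwise;
\item $I_k^\lambda$ has codimension $\min(k,\dim V_2)$ if $V$ is preprojective, regular at $\lambda$, or $R_\lambda$, and $I_k^\lambda=V_2$ otherwise.
\end{itemize}
Fix $\lambda$. By (M1), there is $k$ such that $T_{k+1}^\lambda/T_k^\lambda$ and $I_k^\lambda/I_{k+1}^\lambda$ are finite-dimensional for $U$. By (P2), the modules named in the two items which have $\dim V_2>k$ then have finite total multiplicity. Thus only finitely many preprojective modules, preinjective modules and regular modules at $\lambda$ occur, and $R_\lambda$ and $E_\lambda$ have finite multiplicity.

It remains to bound the number of points $\lambda$ at which a regular, adic or Pr\"ufer module occurs. Choose $k\geq1$ with $k\geq\dim V_2$ for all preprojective and preinjective $V$ which occur. Put $T^\circ=T_k^0\cap T_k^\infty$ and $I^\circ=I_k^0+I_k^\infty$. Among the modules which occur, $T^\circ$ equals $V_2$ for the preinjective ones and is zero for the others. Likewise $I^\circ$ is zero for the preprojective ones and equals $V_2$ for the others. For distinct points $\lambda_1,\dots,\lambda_s$, we therefore have in $U$
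\[
\Big(\sum_iT_k^{\lambda_i}\Big)\Big/T^\circ\cong\bigoplus_iT_k^{\lambda_i}/T^\circ,\qquad
I^\circ\Big/\bigcap_iI_k^{\lambda_i}\cong\bigoplus_iI^\circ/I_k^{\lambda_i}.
\]
Indeed, these decompositions amount to inclusions between pp-definable subspaces, which hold in each $V$ that occurs and hence in $U$ by (P2). If a module at $\lambda_i$ occurs, then the $i$th summand of one of the two direct sums is non-zero. By (M2), there are at most $2w$ such points.
\end{proof}

Call an $A$-module \emph{small} if it is noetherian or artinian over its endomorphism ring. It is enough to check this over any ring acting by endomorphisms. Direct summands of small modules are small. If $N$ is small and $F$ is a finite-dimensional bimodule, then $F\otimes_AN$ is small, because as an $\End_A(N)$-module it is a quotient of a finite direct sum of copies of $N$.

\begin{lemma}\label{glue}
Let $N$ be an $A$-module with a commuting action of $R$ for which it is minimax. As an $A$-module, $N$ is a finite direct sum of copies of $M$ and of small modules.
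\end{lemma}

\begin{proof}
Write $N=(U,U',\gamma)$, and decompose $U$ and $U'$ as in Lemma~\ref{kron}. Let $P^{(j)}$ and $Q^{(j)}$ denote the preprojective and preinjective indecomposables, in order of increasing dimension. Among the modules in (P1), the space $\coker b$ is one-dimensional for the terms of the chain
\[
P^{(0)}\to P^{(1)}\to\cdots\to R_0\to\cdots\to(R/u^2R)_0\to(R/uR)_0,
\]
and it is zero for all others. From each term to each later one there is a morphism which is bijective on $\coker b$. Dually, the same statements hold for $\ker b'$ and the chain
\[
(R/uR)_0\to(R/u^2R)_0\to\cdots\to E_0\to\cdots\to Q^{(1)}\to Q^{(0)}.
\]
These orders define finite flags in the source and the target of $\gamma$. Every flag-preserving automorphism of the source lifts to an automorphism of $U$, and similarly for the target and $U'$.

A linear map between two spaces with finite flags is a representation of a quiver of type $\mathbb{A}$, so it is a direct sum of interval representations. Thus there are bases adapted to the flags in which $\gamma$ is a partial bijection, extended by zero. It follows that $N$ is a finite direct sum of modules $V^{(\kappa)}$ of the following kind. Either $V$ is a single indecomposable Kronecker module, placed on one of the two sides, or it is a pair of modules from the two chains, joined by a bijective $\gamma$. Moreover, $\kappa$ is finite if an adic or Pr\"ufer module is involved.

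If neither is involved, then $V^{(\kappa)}$ is endofinite, hence small. If exactly one is involved, let $R$ act on it in the given way, and through $R/uR$ on the finite-dimensional partner, if there is one. This action commutes with $\gamma$, and it makes $V$ noetherian or artinian. If both are involved, then $V\cong M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(v)$]
Let $\mathcal{C}$ be the category of finite direct sums of copies of $M$ and of small $A$-modules. For a finite-dimensional bimodule $F$, the module $F\otimes_AM$ is minimax over $R$, so it lies in $\mathcal{C}$ by Lemma~\ref{glue}. Hence $\cB_A$ acts on $\mathcal{C}$. The ideal $\mathcal{I}$ of morphisms which factor through finite direct sums of small modules is stable under this action. Therefore $\cB_A$ acts on $\mathcal{C}/\mathcal{I}$, in which every object is a finite direct sum of copies of $M$.

The Kronecker modules $R_0$ and $E_0$ both have endomorphism ring $R$. So
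\[
\End_A(M)=\{(\varphi,\psi)\in R\times R\;:\;\varphi(0)=\psi(0)\},
\]
a local ring whose maximal ideal is generated by $(u,0)$ and $(0,u)$. The first generator factors through the small module $(R_0,0,0)$ and the second through the small module $(0,E_0,0)$. Hence $\mathcal{I}$ contains the maximal ideal.

If $\mathcal{I}$ contained the identity of $M$, then, as $\End_A(M)$ is local, $M$ would be a summand of a single small module, and hence small. But the subspaces $u^kR$ at the vertex $1$ form an infinite descending chain of $\End_A(M)$-submodules, and the subspaces $u^{-k}R/R$ at the vertex $3$ form an infinite ascending one.

So $M$ has endomorphism ring $\Bbbk$ in $\mathcal{C}/\mathcal{I}$. This category is equivalent to that of finite-dimensional vector spaces, and it is a simple transitive birepresentation of $\cB_A$ of rank one.
\end{proof}

\begin{thebibliography}{MMZ}

\bibitem[AHK]{AHK} L.~Angeleri H\"ugel, A.~Hubery, H.~Krause. From finite to infinite length modules over tame hereditary algebras. Preprint arXiv:2604.27528.

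\bibitem[Ba]{Ba} R.~Bautista. On algebras of strongly unbounded representation type. Comment. Math. Helv. \textbf{60} (1985), 392--399.

\bibitem[Bo1]{Bo1} K.~Bongartz. Indecomposables are standard. Comment. Math. Helv. \textbf{60} (1985), 400--410.

\bibitem[Bo2]{Bo2} K.~Bongartz. Representation embeddings and the second Brauer--Thrall conjecture. Preprint arXiv:1611.02017.

\bibitem[Br]{Br} S.~Brenner. Decomposition properties of some small diagrams of modules. Symposia Mathematica \textbf{13} (1974), 127--141.

\bibitem[BP]{BP} K.~Burke, M.~Prest. The Ziegler and Zariski spectra of some domestic string algebras. Algebr. Represent. Theory \textbf{5} (2002), 211--234.

\bibitem[BR]{BR} M.~Butler, C.~M.~Ringel. Auslander--Reiten sequences with few middle terms and applications to string algebras. Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem[CB]{CB} W.~Crawley-Boevey. On tame algebras and bocses. Proc. London Math. Soc. \textbf{56} (1988), 451--483.

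\bibitem[dlP]{dlP} J.~A.~de la Pe\~na. On the dimension of the module-varieties of tame and wild algebras. Comm. Algebra \textbf{19} (1991), 1795--1807.

\bibitem[Dr]{Dr} Yu.~Drozd. Tame and wild matrix problems. In: Representation Theory II, Lecture Notes in Math. \textbf{832} (1980), 242--258.

\bibitem[GJ]{GJ} D.~Gaiotto, T.~Johnson-Freyd. Condensations in higher categories. Preprint arXiv:1905.09566.

\bibitem[GP]{GP} L.~Gregory, M.~Prest. Representation embeddings, interpretation functors and controlled wild algebras. arXiv:1411.3221.

\bibitem[Ha]{Ha} Y.~Han. Controlled wild algebras. Proc. London Math. Soc. \textbf{83} (2001), 279--298.

\bibitem[Jo1]{Jo1} H.~Jonsson. On simple transitive 2-representations of bimodules over the dual numbers. Algebr. Represent. Theory \textbf{26} (2023).

\bibitem[Jo2]{Jo2} H.~Jonsson. $J$-equivalence for associative algebras. arXiv:2306.07589.

\bibitem[JS]{JS} H.~Jonsson, M.~Stroi\'nski. Simple transitive 2-representations of bimodules over radical square zero Nakayama algebras via localization. arXiv:2112.09590.

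\bibitem[Ka]{Ka} L.~Kadison. Separable equivalence of rings and symmetric algebras. arXiv:1710.09251.

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell 2-representations of finitary 2-categories. Compos. Math. \textbf{147} (2011), 1519--1545.

\bibitem[MM2]{MM2} V.~Mazorchuk, V.~Miemietz. Transitive 2-representations of finitary 2-categories. Trans. Amer. Math. Soc. \textbf{368} (2016), 7623--7644.

\bibitem[MMZ]{MMZ} V.~Mazorchuk, V.~Miemietz, X.~Zhang. Pyramids and 2-representations. Rev. Mat. Iberoam. \textbf{36} (2020), 387--405.

\bibitem[MZ]{MZ} V.~Mazorchuk, X.~Zhang. Bimodules over uniformly oriented $A_n$ quivers with radical square zero. Kyoto J. Math. \textbf{60} (2020), 965--995.

\bibitem[MR]{MR} V.~B.~Mehta, A.~Ramanathan. Frobenius splitting and cohomology vanishing for Schubert varieties. Ann. of Math. \textbf{122} (1985), 27--40.

\bibitem[Pe]{Pe} S.~Peacock. Separable equivalence, complexity and representation type. arXiv:1705.11029.

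\bibitem[Pr]{Pr} M.~Prest. Purity, spectra and localisation. Encyclopedia of Mathematics and its Applications \textbf{121}, Cambridge University Press, 2009.

\bibitem[Ra]{Ra} M.~D.~Rafael. Separable functors revisited. Comm. Algebra \textbf{18} (1990), 1445--1459.

\bibitem[Ri]{Ri} C.~M.~Ringel. Quiver Grassmannians and Auslander varieties for wild algebras. arXiv:1305.4003.

\end{thebibliography}

\end{document}
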